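# Addition formulae of the D and E type Drinfeld–Sokolov hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct addition formulae for the Drinfeld–Sokolov hierarchies of types $D_\ell$, $E_6$, $E_7$ and $E_8$. They contain only shifts of the $\tau$ function along the root lattice. The solutions of the formula with three parameters are exactly the $\tau$ functions of the hierarchy, transformed by an explicit family of Virasoro operators. Hence the hierarchy is equivalent to this formula together with one differential identity in one parameter. The differential identity cannot be dropped, and the formula with two parameters is not sufficient.

PACS numbers: 02.30.Ik, 02.20.Tw

Keywords: Drinfeld–Sokolov hierarchy, Kac–Wakimoto equation, addition formula, $\tau$ function, vertex operator.

## 1. Introduction

An addition formula is a bilinear relation among finitely many shifts of a $\tau$ function. For the KP and BKP hierarchies such formulae go back to Sato and Miwa [1, 2]. The simplest of them already imply the whole hierarchy, as Takasaki and Takebe [3] proved for KP and Shigyo [4] for BKP. Shigyo also asked what the fundamental equations are for other hierarchies.

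Gao, Li and He [5] studied this question for the discrete KP, q-KP, two-component BKP and D type Drinfeld–Sokolov hierarchies. For the last one they state, without proof, an equivalence with a formula containing eight parameters and an integer $j\ge0$. As printed, that formula fails for $\tau=1$ when $j\geq1$, since its two sides are then non-constant functions of disjoint sets of parameters. Other Fay identities of the two-component BKP hierarchy are given in [6, 7], and its reduction to D type is treated in [8].

These works use free fermions or scalar wave functions. In type E the $\tau$ function is characterized by the Kac–Wakimoto equation [9, 10, 11], and there are formulae for its logarithmic derivatives [12]. To our knowledge no addition formula has been published in this case. The Hirota equations on the $E_8$ lattice in [13] belong to a different system, the elliptic Painlevé equation.

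Here we treat the types D and E together. The notation is fixed in Section 2. If $\lambda$ is a sum of two orthogonal roots, every $\tau$ function satisfies
$$\tau(t)\,\tau(t+[\lambda]_a)=\sum_{\{\alpha,\beta\}}\frac{\tau(t+[\alpha]_a)\,\tau(t+[\beta]_a)}{\kappa(\alpha,\beta)},\tag{1.1}$$
where the sum is over the unordered pairs of roots with $\alpha+\beta=\lambda$. This is the first of a sequence of addition formulae $(F_k)$ with $k+1$ parameters. Every $\tau$ function also satisfies
$$\sum_i\nabla_{H_i}(a)\nabla_{H^i}(a)\log\tau=\sum_{\alpha\in\Delta}g_\alpha\left(\frac{\tau(t+[\alpha]_a)\,\tau(t-[\alpha]_a)}{\tau(t)^2}-1\right).\tag{1.2}$$
The main result, Theorem 2, determines all solutions of $(F_2)$ with $\tau(0)\neq0$. It also shows that the hierarchy is equivalent to $(F_2)$ and (1.2). In type D this gives a proved characterization with three parameters. It holds in the same form for $E_6$, $E_7$ and $E_8$.

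Three known ideas enter the proof. The first is that vertex operators add solitons to a $\tau$ function [9]. The second is the system of quadrics defining the minimal nilpotent orbit, whose weight components for $E_8$ are studied in [14]. The third is the coset construction [15]: the trace of the operator $\mathcal N$ below is a multiple of a matrix element of the coset Virasoro field.

Section 2 recalls the hierarchies, and Section 3 derives the addition formulae. Section 4 proves the equivalence. Section 5 shows that neither hypothesis can be weakened within this family of formulae, and Section 6 concludes.

## 2. The D and E type Drinfeld–Sokolov hierarchies

Let $\mathfrak g$ be a simple Lie algebra of type $D_\ell$ $(\ell\ge4)$, $E_6$, $E_7$ or $E_8$. Normalize the invariant form so that roots have square length 2. Let $h$ be the Coxeter number and $\eta=e^{2\pi i/h}$.

Let $e$ be the sum of the Chevalley generators $e_i$, and $\rho$ the element of the standard Cartan subalgebra with $[\rho,e_i]=e_i$. The eigenspaces of $\operatorname{ad}\rho$ are $\mathfrak g^j$, $|j|<h$. Fix $0\ne e_-\in\mathfrak g^{1-h}$. Put $\sigma=\eta^{\operatorname{ad}\rho}$, and let $\pi_m$ be the projection onto its $\eta^m$-eigenspace. We use the following results of Kostant [16].

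* The centralizer $\mathfrak h$ of $e+e_-$ is a Cartan subalgebra, on which $\sigma$ acts as a Coxeter element.
* For $\mathfrak h_m=\pi_m\mathfrak h$ we have $\mathfrak h_0=0$, and $\mathfrak h_{\pm1}$ are lines on which no root vanishes.
* $\dim\mathfrak h_m=\dim\mathfrak h_{-m}=\dim(\mathfrak g^m\cap\ker\operatorname{ad}e)$ for $0\le m<h$.

From now on, roots and weights refer to $\mathfrak h\cong\mathfrak h^*$. The root system is $\Delta$, and $H_i,H^i$ are dual bases of $\mathfrak h$.

The affine algebra $\hat{\mathfrak g}$ is spanned by the elements $X_n=Xz^n$ and the centre. Let $L$ be its basic module, with highest vector $v$. Thus $\mathfrak g[z]v=0$, and on $L$
$$[X_m,Y_n]=[X,Y]_{m+n}+m\delta_{m+n,0}(X|Y).$$
For $X\in\mathfrak g^j$, the element $X_n$ has principal degree $nh+j$. With $z=a^{-h}$ and $P=a^{\operatorname{ad}\rho}$, set
$$X(z)=\sum_nX_nz^{-n-1},\qquad \tilde X(a)=z\,(PX)(z)-\frac{(\rho|X)}h=\sum_mX_{(m)}a^m .$$

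In the principal realization [17, Ch. 14], $L$ is the ring of polynomials in $t=(t_m)_{m>0}$, where $t_m\in\mathfrak h_m$ has degree $m$, and $v=1$. For $H\in\mathfrak h$ and $m>0$, the operator $H_{(m)}$ differentiates in $t_m$ along $\pi_mH$, and $H_{(-m)}=\frac mh(H|t_m)$. These operators span $\mathfrak s_+$ and $\mathfrak s_-$ respectively. The root vectors can be normalized so that $\tilde E_\alpha(a)=\Gamma_\alpha(a)$, where
$$\Gamma_\mu(a)f=e^{\sum_m a^{-m}(\mu|t_m)}f(t+[\mu]_a),\qquad[\mu]_a=\Big(-\frac hma^m\pi_m\mu\Big)_{m>0}.$$

Write $\nabla_H(a)=\sum_{m>0}a^mH_{(m)}$ and $\langle w\rangle_f=(wf)(0)$. For vectors of the root lattice,
$$\langle\Gamma_{\mu_1}(a_1)\cdots\Gamma_{\mu_r}(a_r)\rangle_f=\prod_{i<j}A_{\mu_i\mu_j}(a_i/a_j)\;f\Big(\sum_i[\mu_i]_{a_i}\Big),\tag{2.1}$$
where
$$A_{\mu\nu}(u)=\prod_{k=0}^{h-1}(1-\eta^{-k}u)^{(\sigma^k\mu|\nu)}.$$
As in [10], we also need the constants
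$$\kappa(\mu,\nu)=\prod_{k=1}^{h-1}(1-\eta^{-k})^{(\sigma^k\mu|\nu)},\qquad g_\alpha=\frac{\kappa(\alpha,\alpha)}{h^2}.$$
The vacuum value of $\Gamma_\alpha$ gives $(\rho|E_\alpha)=-h$. The double pole of $\Gamma_\alpha\Gamma_{-\alpha}$ gives $(E_\alpha|E_{-\alpha})=1/g_\alpha$. Since $\rho\perp\mathfrak h$,
$$\rho=-h\sum_{\alpha\in\Delta}g_\alpha E_\alpha .\tag{2.2}$$

Let $X_i,X^i$ be dual bases of $\mathfrak g$, and define $D$ by $Dv=0$ and $[D,X_n]=-nX_n$. The Kac–Wakimoto equation [9] for a formal power series $\tau(t)$ is
$$\Omega(\tau\otimes\tau)=0,\qquad\Omega=\sum_{i,n}X_{i,n}\otimes X^i_{-n}-D\otimes1-1\otimes D.\tag{2.3}$$
The operator $\Omega$ commutes with $\hat{\mathfrak g}$. The solutions of (2.3) are the $\tau$ functions of the Drinfeld–Sokolov hierarchy [11, Theorem 4.12], and we take (2.3) as the definition of the hierarchy.

Equation (2.3), the formulae $(F_k)$ below, and (1.2) multiplied by $\tau^2$ are invariant under translations of $t$. Our arguments work over any field containing $\mathbb C$. A nonzero $\tau$ can therefore be replaced by $\tau(s+t)$, a series in $t$ over the fraction field of the series in $s$, whose constant term is nonzero. So in proving implications between these equations we may assume $\tau(0)=1$.

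Put $T=\hat{\mathfrak g}v=\mathbb Cv\oplus z^{-1}\mathfrak g[z^{-1}]v$. The map $y\mapsto yv$ is injective on $z^{-1}\mathfrak g[z^{-1}]$. Let $\partial=(e+e_-)_{(1)}=e+ze_-$. Below, "degree" refers to the grading by $\deg t_m=m$, while "linear", "quadratic" and "cubic" have their usual meaning.

**Lemma 2.1** *Let $f\in T$ be homogeneous of degree $d\ge1$.*

*(a) $f$ is the sum of a linear form and an element of $\partial T$.*

*(b) If $\partial f$ is constant, then $f$ is linear.*

*(c) If $d>h$ and $\partial f$ is linear, then $f$ is linear.*

*Proof.* The space $T$ is spanned by the linear forms and the homogeneous components of the series $\Gamma_\alpha(1)v$. Each such series is an eigenfunction of $\partial$ with eigenvalue $(\alpha|e+e_-)\neq0$. This gives (a).

Write $f=yv$, so that $\partial f=[\partial,y]v$. If $d>h$, then $[\partial,y]\in z^{-1}\mathfrak g[z^{-1}]$. The hypothesis of (c) thus gives $[\partial,y]\in\mathfrak s_-$. Since $e+e_-$ is regular semisimple, $y\in\mathfrak s_-$. This proves (c), and also (b) for $d>h$.

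Part (b) is trivial for $d=1$. If $2\le d\le h$, we can take $y=Y_{-1}$ with $Y\in\mathfrak g^{h-d}$, and then $\partial f=[e,Y]_{-1}v$. So the kernel of $\partial$ in degree $d$ has dimension $\dim\mathfrak h_{h-d}=\dim\mathfrak h_d$. The linear forms of degree $d$ already fill it. ∎

**Lemma 2.2** *A series with $\tau(0)=1$ solves (2.3) if and only if $\tau=e^yv$ with $y\in z^{-1}\mathfrak g[[z^{-1}]]$.*

*Proof.* Each $e^yv$ is a solution because $\Omega(v\otimes v)=0$. Suppose a solution $\tau$ agrees with $e^yv$ below degree $d$, and let $f$ be the term of degree $d$ in the difference. Then $\Omega(f\otimes v+v\otimes f)=0$. Evaluating the first factor at $t=0$ gives $Df\in T$, hence $f\in T$. We can therefore correct $y$ in degree $-d$ and continue by induction. ∎

## 3. The addition formula of the D and E type hierarchies

For $f\in L$, define $J_f\in\mathfrak g$ and $G_f\in\operatorname{End}\mathfrak g$ by
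$$(X|J_f(z))=\langle X(z)\rangle_f,\qquad(X|G_fY)=\langle X(z_1)Y(z_2)\rangle_f .$$
They are rational functions. For $z_{1,2}=z\pm\epsilon/2$, the operator product expansion of the currents reads
$$G_f=f(0)\,\epsilon^{-2}-\epsilon^{-1}\operatorname{ad}J_f(z)+C_f(z)+O(\epsilon).\tag{3.1}$$
Here $C_f$ is a symmetric operator, given by the symmetrized normally ordered product. In particular,
$$(X|C_fY)=\tfrac12\langle X_1Y_1+Y_1X_1\rangle_f\,z^{-4}+O(z^{-5}).\tag{3.2}$$

For $U\in\mathfrak g$, define the symmetric operator $q(U)$ by
$$q(U)X=(U|X)U+\tfrac12[U,[U,X]],$$
and let $q(U,V)$ be its polarization. The map $q$ is equivariant, and $q(E_\gamma)=0$ for every root $\gamma$. Set
$$\mathcal N(f_1\otimes f_2)=\tfrac12\big(f_1(0)C_{f_2}+f_2(0)C_{f_1}\big)-q(J_{f_1},J_{f_2}).$$
Note that $\mathcal N(v\otimes f)=\frac12C_f$. These maps extend to formal series, coefficient by coefficient in $z^{-1}$. All operators from $\hat{\mathfrak g}$ act diagonally on tensors.

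**Lemma 3.1** *For $y\in\mathfrak g[z^{-1}]$,*
$$J_{yf}=[y,J_f]-f(0)y',\qquad\mathcal N(y\Psi)=[\operatorname{ad}y(z),\mathcal N(\Psi)].\tag{3.3}$$
*Consequently $\mathcal N$ vanishes on $U(\hat{\mathfrak g})(v\otimes v)$.*

*Proof.* We have $(yf)(0)=0$ and $[X(z),y]=[X,y(z)](z)-(X|y'(z))$. This gives the first formula. With $U\otimes V$ denoting the operator $U(V|\cdot)$, it also gives
$$G_{yf}=\operatorname{ad}y(z_1)\,G_f-G_f\operatorname{ad}y(z_2)-y'(z_1)\otimes J_f(z_2)-J_f(z_1)\otimes y'(z_2).$$
Inserting (3.1) and taking the constant term, we get
$$C_{yf}=[\operatorname{ad}y,C_f]-2q(y',J_f).$$
The terms with $y'$ cancel in $\mathcal N$, which proves the second formula. Finally, $\mathcal N(v\otimes v)=0$ and $\mathfrak g[z](v\otimes v)=0$. ∎

Now define $\tilde J_f(a)$ and $\tilde G_f(a_1,a_2)$ in the same way from the currents $\tilde X$. Then $\tilde J_f=zP^{-1}J_f-f(0)\rho/h$. Let $\tilde C_f$ be the constant term in $\epsilon$ of $\tilde G_f$ at $a_{1,2}=ae^{\mp\epsilon/2h}$. By (3.1),
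$$\tilde C_f=z^2P^{-1}C_fP-2q(\rho/h,\,zP^{-1}J_f)+f(0)\big(q(\rho/h)-\tfrac1{12}\big).$$
Therefore $\tilde{\mathcal N}:=z^2P^{-1}\mathcal NP$ is given by
$$\tilde{\mathcal N}(f_1\otimes f_2)=\tfrac12\big(f_1(0)\tilde C_{f_2}+f_2(0)\tilde C_{f_1}\big)-q(\tilde J_{f_1},\tilde J_{f_2})+\tfrac1{12}f_1(0)f_2(0).\tag{3.4}$$
The coefficient of $a^d$ in $\tilde{\mathcal N}(\Psi)$ depends only on the part of $\Psi$ of degree $d$. Formula (3.3) becomes
$$\tilde{\mathcal N}(X_{(m)}\Psi)=a^{-m}[\operatorname{ad}\pi_mX,\tilde{\mathcal N}(\Psi)],\qquad m<0.\tag{3.5}$$

For a sum $\lambda$ of two orthogonal roots, let $V_\lambda$ consist of $0$, $\lambda$ and the roots $\alpha$ with $\lambda-\alpha\in\Delta$. Put
$$\epsilon_0=\epsilon_\lambda=1,\qquad\epsilon_\alpha=-1/\kappa(\alpha,\lambda-\alpha).$$

**Lemma 3.2** *(a) $\tilde{\mathcal N}$ has no component whose weight has square length greater than 4.*

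*(b) Its components of square length 4 are given, for $\alpha\perp\beta$ and $\lambda=\alpha+\beta$, by*
$$(E_\alpha|\tilde{\mathcal N}(f_1\otimes f_2)E_\beta)=\frac{\kappa(\alpha,\beta)}2\sum_{\mu\in V_\lambda}\epsilon_\mu f_1([\mu]_a)f_2([\lambda-\mu]_a).$$

*(c) $\sum_i(H_i|\tilde{\mathcal N}(\tau\otimes\tau)H^i)$ equals $\tau(0)^2$ times the left side minus the right side of (1.2) at $t=0$.*

*Proof.* Write $U_\alpha=(E_\alpha|U)$ and $q_{\alpha\beta}(U)=(E_\alpha|q(U)E_\beta)$. By (2.1), $(E_\alpha|\tilde J_f)=f([\alpha]_a)$. Also, $(E_\alpha|\tilde C_fE_\beta)$ is zero if $(\alpha|\beta)>0$, and equals $\kappa(\alpha,\beta)f([\lambda]_a)$ if $\alpha\perp\beta$.

For $\tau=e^{X_{-1}}v$ we have $\tilde{\mathcal N}(\tau\otimes\tau)=0$ and $J_\tau=Xz^{-2}$. So $\tilde J_\tau$ is a polynomial in $a$, whose value $X-\rho/h$ at $a=1$ is arbitrary. By (3.4), it follows that $q_{\alpha\beta}=0$ for $(\alpha|\beta)>0$. This proves (a).

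For $\alpha\perp\beta$, it follows in the same way that $q_{\alpha\beta}/\kappa(\alpha,\beta)$ depends only on $\lambda$. By its weight, $q_{\alpha\beta}$ is a combination of the monomials $U_{\alpha'}U_{\beta'}$ with $\alpha'+\beta'=\lambda$. The coefficient of $U_\alpha U_\beta$ is 1, because the root vectors of $\pm\alpha$ commute with those of $\pm\beta$. Hence
$$q_{\alpha\beta}(U)=\kappa(\alpha,\beta)\sum_{\{\alpha',\beta'\}}\frac{U_{\alpha'}U_{\beta'}}{\kappa(\alpha',\beta')},$$
and (b) follows.

For (c), the definition of $q$ gives
$$\sum_i(H_i|q(U)H^i)=\sum_i(H_i|U)(H^i|U)+\sum_\alpha g_\alpha U_\alpha U_{-\alpha}.$$
Moreover $(H|\tilde J_f)=\nabla_Hf(0)$, and $(H|\tilde C_fH')$ differs from $\nabla_H\nabla_{H'}f(0)$ by a constant multiple of $f(0)$. The total constant is fixed by $\tilde{\mathcal N}(v\otimes v)=0$. ∎

To write the addition formulae, set
$$\zeta\big(t;(\mu_1,a_1),\dots,(\mu_r,a_r)\big)=\prod_{i<j}A_{\mu_i\mu_j}(a_i/a_j)\;\tau\Big(t+\sum_i[\mu_i]_{a_i}\Big).$$
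We say that $\tau$ satisfies $(F_k)$ if
$$\sum_{\mu\in V_\lambda}\ \sum_{I\subset\{1,\dots,k\}}\epsilon_\mu\,\zeta\big(t;(\mu,a),(\gamma_i,b_i)_{i\in I}\big)\,\zeta\big(t;(\lambda-\mu,a),(\gamma_i,b_i)_{i\notin I}\big)=0\tag{$F_k$}$$
for each of the finitely many choices of $\lambda$ and of roots $\gamma_1,\dots,\gamma_k$. The formal parameters are $a,b_1,\dots,b_k$. Formula $(F_0)$ is (1.1).

By (2.1) and Lemma 3.2, $(F_k)$ says that the components of square length 4 of
$$\tilde{\mathcal N}\big(\Gamma_{\gamma_1}(b_1)\cdots\Gamma_{\gamma_k}(b_k)\,p\,(\tau\otimes\tau)\big)\tag{3.6}$$
vanish for all $p\in U(\mathfrak s_+)$.

We also need the Virasoro operators usually denoted $L_{-N}$, $N\geq1$:
$$\mathcal L_N=\frac12\sum_{m+n=-Nh}\sum_iH_{i(m)}H^i_{(n)},\qquad Q_N:=\mathcal L_Nv=\frac12\sum_{m+n=Nh}\frac{mn}{h^2}(t_m|t_n).$$
Each $\mathcal L_N$ is the sum of $Q_N$ and a linear vector field. So $\exp(\sum c_N\mathcal L_N)$ makes a linear change of the times and multiplies by the exponential of a quadratic form.

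**Theorem 1** *Every solution $\tau_0$ of (2.3) satisfies (1.2) and all $(F_k)$. If $\tau_0(0)\ne0$, then $\exp(\sum_{N}c_N\mathcal L_N)\tau_0$ also satisfies all $(F_k)$, for any constants $c_N$.*

*Proof.* By Lemma 2.2, $\tau_0\otimes\tau_0$ lies in the completion of $U(\hat{\mathfrak g})(v\otimes v)$. So the first statement follows from Lemmas 3.1 and 3.2.

Using $\sum_{0<m<Nh}\pi_m=N$ on $\mathfrak h$, one computes
$$[\mathcal L_N,H_{(m)}]=-\tfrac mhH_{(m-Nh)},\qquad[\mathcal L_N,\Gamma_\mu(a)]=-a^{Nh}\Big(\tfrac ah\partial_a+\tfrac N2(\mu|\mu)\Big)\Gamma_\mu(a).$$
Thus $\mathcal L_N$ normalizes $\hat{\mathfrak g}$. Let $L''$ be the space generated from $U(\hat{\mathfrak g})(v\otimes v)$ by the diagonal action of the $\mathcal L_N$. It is stable under $\hat{\mathfrak g}$.

Let $\phi_\lambda(\Psi)$ be the sum in Lemma 3.2(b). Since $(\mu|\mu)+(\lambda-\mu|\lambda-\mu)=4$ for all $\mu\in V_\lambda$, we have
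$$\phi_\lambda(\mathcal L_N\Psi)=a^{Nh}\big(\tfrac ah\partial_a+2N\big)\phi_\lambda(\Psi).$$
So $\phi_\lambda$ vanishes on $L''$, and (3.6) gives the second statement. ∎

**Example 1** In type $D_\ell$, choose an orthonormal basis with $\sigma:\mathbf e_1\mapsto\mathbf e_2\mapsto\dots\mapsto\mathbf e_{\ell-1}\mapsto-\mathbf e_1$ and $\sigma\mathbf e_\ell=-\mathbf e_\ell$. Take $\lambda=2\mathbf e_1$. Then $\kappa(\mathbf e_1+\mathbf e_i,\mathbf e_1-\mathbf e_i)$ equals $-1$ for $1<i<\ell$, and $1/(\ell-1)$ for $i=\ell$.

The two-component BKP times are $x_m=(\mathbf e_1|t_m)$ and $\bar x_m=(\mathbf e_\ell|t_{(\ell-1)m})$, with $m$ odd. With $[a]_o=(a,a^3/3,\dots)$, formula (1.1) becomes
$$\sum_{i=0}^{\ell-2}\tau(x+2[\eta^ia]_o,\bar x)\,\tau(x-2[\eta^ia]_o,\bar x)=(\ell-1)\,\tau(x,\bar x+2[a^{\ell-1}]_o)\,\tau(x,\bar x-2[a^{\ell-1}]_o).$$
This agrees with the reduced bilinear equations of [8] at equal times.

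**Example 2** In types $E_6$, $E_7$, $E_8$, each $\lambda$ is the sum of $4$, $5$, $7$ pairs of roots respectively. So (1.1) has $5$, $6$, $8$ terms. Every product occurs twice in $(F_k)$, so $(F_2)$ has $20$, $24$, $32$ distinct terms.

## 4. Equivalence of the addition formula and the hierarchies

The method is to solve the linearization of $(F_2)$ at $\tau=1$ and then argue as in Lemma 2.2.

Let $\mathcal S$ be the space of formal tensors $\Psi$ such that $\tilde{\mathcal N}(wp\Psi)$ has no components of square length 4. Here $p$ runs over $U(\mathfrak s_+)$, and $w$ over the products of at most two elements of $\hat{\mathfrak g}$. Put
$$T'=\{f\in L:\ f\otimes v+v\otimes f\in\mathcal S\}.$$
Both spaces are graded and stable under $\mathfrak s_+$. Since $L''\subset\mathcal S$, the space $T'$ contains $T$ and all $Q_N$.

**Lemma 4.1** *(a) $\tau$ satisfies $(F_2)$ if and only if $\tau\otimes\tau\in\mathcal S$.*

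*(b) If $\Psi\in\mathcal S$, then $\tilde{\mathcal N}(Y\Psi)$ has weight zero for all $Y\in\hat{\mathfrak g}$, and $\mathcal N(\Psi)$ is a scalar operator.*

*Proof.* (a) The "if" part follows from (3.6). Conversely, the leading pole of $(F_2)$ at $b_1=b_2$ gives $(F_1)$ when $\gamma_1+\gamma_2$ is a root, and $(F_0)$ when $\gamma_2=-\gamma_1$. The algebra $\hat{\mathfrak g}$ is spanned by the modes of the $\Gamma_\gamma$, by $\mathfrak s_\pm$ and by the centre. In a product $w$, move factors from $\mathfrak s_+$ to the right, where they are absorbed in $p$. Move factors from $\mathfrak s_-$ to the left, where by (3.5) they preserve weights. The claim then follows from (3.6) for $k\le2$.

(b) Let $R=\tilde{\mathcal N}(Y\Psi)$. By (3.5) and Lemma 3.2(a), neither $R$ nor any $[\operatorname{ad}X,R]$ has components of square length at least 4. So the component of $R$ of weight $\alpha\in\Delta$ is killed by every $E_\beta$ with $(\alpha|\beta)\ge0$. If it were nonzero, it would be a highest vector of a copy of $\mathfrak g$ in $S^2\mathfrak g$. In types D and E the adjoint module occurs only once in $\mathfrak g\otimes\mathfrak g$, and that copy lies in $\Lambda^2\mathfrak g$. Hence $R$ has weight zero.

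In particular, $\tilde{\mathcal N}(\Psi)$ has weight zero, and by (3.5) so does $[\operatorname{ad}E_\beta,\tilde{\mathcal N}(\Psi)]$. This commutator therefore vanishes for every $\beta$, and Schur's lemma applies. ∎

**Lemma 4.2** *Let $W=W_0+\sum w_\alpha E_\alpha$ with $W_0\in\mathfrak h$, and suppose that $q(E_\gamma,W)$ is scalar. Then $q(E_\gamma,W)=0$, $W_0$ is a multiple of $\gamma$, and $w_\alpha=0$ whenever $(\alpha|\gamma)<0$.*

*Proof.* For $H\in\mathfrak h$,
$$2q(E_\gamma,W)H=\big(W_0-\tfrac12(\gamma|W_0)\gamma\,\big|\,H\big)E_\gamma+\tfrac12\sum_\alpha w_\alpha(\gamma-\alpha|H)[E_\gamma,E_\alpha].$$
The $\mathfrak h$-component of this vector is always a multiple of $\gamma$, so the scalar is zero. The terms on the right have distinct weights, so each of them vanishes. ∎

The next lemma recovers the components of weight zero after one soliton has been added.

**Lemma 4.3** *Let $f\in T'$ be homogeneous of positive degree and let $\gamma\in\Delta$. With $\varepsilon^2=0$, put*
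$$\tau=v+\varepsilon f,\qquad\tau^*=\Gamma_\gamma(1)\tau,\qquad M=J_{\tau^*}/\tau^*(0)-J_\tau .$$
*Then $q(M)=0$. If moreover $C_{pf}=0$ for all $p\in U(\mathfrak s_+)$, then $C_{Yf}=0$ for all $Y\in\hat{\mathfrak g}$ of positive principal degree.*

*Proof.* The definition of $\mathcal N$ gives
$$q(M)=\frac{2\mathcal N(\tau\otimes\tau^*)}{\tau^*(0)}-\mathcal N(\tau\otimes\tau)-\frac{\mathcal N(\tau^*\otimes\tau^*)}{\tau^*(0)^2}.\tag{4.1}$$
We have $\tau^*=\Xi\,\tau(t+[\gamma]_1)$, where $\Xi=\exp\sum_m(\gamma|t_m)$ is the exponential of a series in $\mathfrak s_-$. By Lemmas 3.1 and 4.1, the last two terms of (4.1) are scalar. The first has weight zero after conjugation by $P$. So $q(\tilde M)$ has weight zero, where $\tilde M=zP^{-1}M$.

Write $M=M_0+\varepsilon W$. Then $M_0=J_{\Gamma_\gamma(1)v}=E_\gamma/(z-1)^2$, so $q(M_0)=0$. Hence $R=q(\tilde M_0,\tilde W)$ has weight zero. Equivariance gives $[\operatorname{ad}\tilde M,q(\tilde M)]=0$, and therefore $[\operatorname{ad}\tilde M_0,R]=0$.

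Every root component of $\tilde M_0$ is nonzero, because
$$(E_\alpha|\tilde M_0)=A_{\alpha\gamma}(a)-1=-h(\pi_1\alpha|\gamma)\,a+O(a^2).$$
Separating weights, we see that $R$ commutes with every $\operatorname{ad}E_\alpha$ and is scalar. By Lemma 4.2 it is zero. Thus $q(M)=0$.

Under the extra hypothesis the last two terms of (4.1) vanish, so $\mathcal N(\tau\otimes\tau^*)=0$. Separating degrees gives $\mathcal N(Y(f\otimes v))=0$ for each mode $Y$ of $\Gamma_\gamma$. If $Y$ has positive principal degree, then $Yv=0$ and we get $C_{Yf}=0$. For $Y\in\mathfrak s_+$ this is the hypothesis. ∎

**Lemma 4.4** *If $f\in T'$ is homogeneous, then $C_f=0$ unless $\deg f=Nh$ with $N\ge2$. For $N\ge2$, the scalar $C_{Q_N}$ is nonzero.*

*Proof.* By Lemma 4.1, $C_f$ is scalar. The coefficient of $z^{-N-2}$ in its trace comes from an operator of principal degree $Nh$, and $N\geq2$ by (3.2). This proves the first statement.

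By Lemma 3.2(c),
$$\sum_i\big(H_i\big|\,2\tilde{\mathcal N}(v\otimes Q_N)H^i\big)=\Big(s_N-2N\sum_\alpha g_\alpha\Big)a^{Nh},\qquad s_N=\sum_{0<m<Nh}\frac{m(Nh-m)}{h^2}\dim\mathfrak h_m .$$
For $N=1$ this vanishes by the first statement, so $2\sum g_\alpha=s_1$. For $N\ge2$, comparing the terms with $m\equiv r \pmod h$ to the term $m=r$ of $s_1$ gives $s_N>Ns_1$. ∎

Since $C_f=0$ for $f\in T$, the sum $T^+=T\oplus\bigoplus_{N\ge2}\mathbb CQ_N$ is direct.

**Lemma 4.5** *$T'=T^+$.*

*Proof.* Suppose not, and take a homogeneous $f\in T'\setminus T^+$ of least degree $d$. Then $d\geq2$, and all derivatives of $f$ lie in $T^+$. We may change $f$ by elements of $T^+$ of degree $d$.

*Step 1. We may assume that $f$ is a quadratic form whose derivatives lie in $T$.*

For $m>0$ and $H\in\mathfrak h_m$, write
$$H_{(m)}f=u_H+c_HQ_N,\qquad u_H\in T,$$
where $c_H=0$ unless $d-m=Nh$ with $N\ge2$. By Lemma 2.1(a), we may assume that the $T$-component of $\partial f$ is linear. Each second derivative of $f$ then lies in $T$ and has constant image under $\partial$. By Lemma 2.1(b), $f$ is at most cubic.

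Suppose that some $c_H\ne0$. Then $d>2h$, and $u_H$ is linear by Lemma 2.1(c). Choose $m'\in\{1,h-1\}$ with $m'\not\equiv d\pmod h$, and $0\neq H'\in\mathfrak h_{m'}$. Then $H'_{(m')}f$ lies in $T$, is at most quadratic, and has degree greater than $h$. So it is linear, and $H_{(m)}H'_{(m')}f$ is constant. But this derivative contains the nonzero linear form $c_HH'_{(m')}Q_N$, a contradiction.

Thus all first derivatives of $f$ lie in $T$, and $\partial f$ is linear. By Lemma 2.1(b), $f$ is at most quadratic. Its linear part lies in $T$ and can be removed.

*Step 2. The case $d\le2h+1$.*

Here we use only that the derivatives of $f$ lie in $T$. By Lemma 4.4, after subtracting a multiple of $Q_2$ we have $C_f=0$. Since $J_{yv}=-y'$, after subtracting an element of $T$ we also have $J_f=0$. Lemma 4.3 then gives $C_{Z_1f}=0$ for all $Z\in\mathfrak g$.

Because $J_f=0$, we have $\langle X_mY_n\rangle_f=\langle Y_nX_m\rangle_f$, and this vanishes unless $m,n\ge1$. It also vanishes for $m+n\ge4$, since $X_mY_n$ then lowers the degree by at least $4h-2(h-1)>d$.

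The equation $C_f=G_f(z,z)=0$ now shows that $\langle X_1Y_1\rangle_f=0$ and that $\varphi(X,Y)=\langle X_1Y_2\rangle_f$ is antisymmetric. Applying (3.2) to $Z_1f$ gives
$$\langle X_1Y_1Z_1\rangle_f=\tfrac12\varphi(Z,[X,Y]).$$
Subtracting the same identity with $Y$ and $Z$ exchanged, we get
$$2\varphi(X,[Y,Z])=\varphi(Z,[X,Y])+\varphi(Y,[Z,X]).$$
So $\varphi(X,[Y,Z])$ is cyclically symmetric, and equals $-\varphi([X,Y],Z)$.

Write $\varphi(X,Y)=(X|\Phi Y)$. Then $\Phi$ anticommutes with every $\operatorname{ad}Y$. It therefore both commutes and anticommutes with every $\operatorname{ad}[Y,Y']$, which forces $\Phi=0$.

Thus $\langle X_mY_n\rangle_f=0$ for all $m,n$. Each first derivative $u\in T$ of $f$ now has $u(0)=0$ and $J_u=0$, so $u=0$. Hence $f=0$, a contradiction.

*Step 3. The case $d\ge2h+2$.*

Define $j\ge2$ by $jh<d\le(j+1)h$. Write $f=\frac12B(t,t)$, with a symmetric form
$$B(s,t)=\sum_{m+n=d}\frac{mn}{h^2}(\Theta_ms_n|t_m),\qquad\Theta_m:\mathfrak h_{d-m}\to\mathfrak h_{-m}.$$
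For a root $\gamma$ we have $B([\gamma]_1,t)=yv$, where
$$y=\sum_mK^m_{(-m)}\in\mathfrak s_-,\qquad K^m=-\Theta_m\pi_{d-m}\gamma .$$
Here $K^m=0$ for $m\ge d$.

Exponentiating (3.3) gives $J_{\Xi u}=\operatorname{Ad}\Xi\,J_u+u(0)J_{\Xi v}$. Apply this to $u=\tau(t+[\gamma]_1)$ and to $u=\Xi^{-1}v=\Gamma_{-\gamma}(1)v$. In the notation of Lemma 4.3, we obtain
$$\operatorname{Ad}\Xi^{-1}M=-\frac{E_{-\gamma}}{(z-1)^2}+\varepsilon\big(J_f-y'-\operatorname{Ad}\Xi^{-1}J_f\big).$$
The operator $\operatorname{Ad}\Xi^{-1}$ is a power series in $z^{-1}$. Also $J_f=O(z^{-j-1})$, because $X_n$ lowers the degree by less than $d$ when $n<j$. Write $y=\sum y_iz^{-i}$. Then $q(M)=0$ implies
$$q(E_{-\gamma},y_i)=0,\qquad1\le i\le j-1.\tag{4.2}$$

Let $m=ih+r$ with $0<r<h$, and $K\in\mathfrak h_{-m}$. The components of $K$ in $\mathfrak g^{-r}$ and $\mathfrak g^{h-r}$ are
$$K_-=\frac{(h-r)K-[\rho,K]}h,\qquad K_+=\frac{rK+[\rho,K]}h,$$
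and $K_{(-m)}=K_-z^{-i}+K_+z^{-i-1}$. With $U_i=\sum_{0<r<h}K^{ih+r}$, this gives
$$hy_i=[\rho,U_{i-1}-U_i]+\sum_{0<r<h}\big((h-r)K^{ih+r}+rK^{(i-1)h+r}\big).$$

By (2.2), the coefficient of $E_\alpha$ in $y_i$ is $g_\alpha(\alpha|U_{i-1}-U_i)$. By (4.2) and Lemma 4.2, it vanishes when $(\alpha|\gamma)>0$. These roots span $\mathfrak h$, so $U_{i-1}=U_i$. Then $y_i=U_i$, and Lemma 4.2 shows that $U_i\in\mathbb C\gamma$. Thus
$$U_0=U_1=\dots=U_{j-1}\in\mathbb C\gamma .$$

The vector $U_0$ depends linearly on $\gamma$. A linear map having every root of an irreducible root system as an eigenvector is scalar. So there is a constant $c$ such that
$$\Theta_m\pi_{d-m}=c\,\pi_{-m}\quad\text{on }\mathfrak h,\qquad 0<m<jh.$$
Since $d/2<jh$ and $B$ is symmetric, these relations determine $B$. If $h\nmid d$, the case $m=1$ gives $c=0$, so $f=0$. If $h\mid d$, then $f=cQ_{j+1}$. In both cases $f\in T^+$, a contradiction. ∎

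**Theorem 2** *Let $\mathfrak g$ be of type $D_\ell$ $(\ell\geq4)$, $E_6$, $E_7$ or $E_8$.*

*(a) A formal series with $\tau(0)\ne0$ satisfies the addition formula $(F_2)$ if and only if*
$$\tau=\exp\Big(\sum_{N\ge2}c_N\mathcal L_N\Big)\tau_0,$$
*where $\tau_0$ is a $\tau$ function of the Drinfeld–Sokolov hierarchy. The constants $c_N$ and the series $\tau_0$ are unique.*

*(b) A nonzero formal series is a $\tau$ function of the hierarchy if and only if it satisfies $(F_2)$ and (1.2). If $\tau(0)\ne0$, it is enough to impose (1.2) at $t=0$.*

*Proof.* The formulae are necessary by Theorem 1. For the converse, let $\tau(0)=1$ and let $\tau$ satisfy $(F_2)$.

Suppose that $\tau_1=\exp(\sum c_N\mathcal L_N)e^yv$ agrees with $\tau$ below degree $d$. Let $f$ be the term of degree $d$ in $\tau-\tau_1$. The part of degree $d$ of $\tau\otimes\tau-\tau_1\otimes\tau_1\in\mathcal S$ is $f\otimes v+v\otimes f$. So $f\in T^+$ by Lemma 4.5.

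There is thus a unique correction of $y$ in degree $-d$, and of $c_{d/h}$ when that constant exists, which makes $\tau_1$ agree with $\tau$ in degree $d$ as well. Induction on $d$ and Lemma 2.2 prove (a).

For (b), write $\tau$ as in (a), and suppose that $c_N$ is the first nonzero constant. The lowest term of $\tau-\tau_0$ is $c_NQ_N$, and $\tau_0$ satisfies (1.2). By the proof of Lemma 4.4, the two sides of (1.2) for $\tau$ at $t=0$ differ by
$$c_N(s_N-Ns_1)\,a^{Nh}+\cdots\neq0 .$$
So (1.2) forces all $c_N$ to vanish, and $\tau=\tau_0$. The case $\tau(0)=0$ reduces to this one, as explained in Section 2. ∎

## 5. Necessity of the three parameters

**Theorem 3** *In Theorem 2(b), the identity (1.2) cannot be omitted, even if all $(F_k)$ are imposed. The formula $(F_2)$ cannot be replaced by $(F_0)$ and $(F_1)$.*

*Proof.* The series $e^{\mathcal L_2}v$ satisfies all $(F_k)$ by Theorem 1. It is not a solution, by the uniqueness in Theorem 2(a).

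For the second statement, let $\chi=(a^h-b^h)^5$. For $\mu,\nu\in\mathfrak h$, put
$$\omega_{\mu\nu}(a,b)=\sum_{k=0}^{h-1}(\sigma^k\mu|\nu)\log\frac{b-\eta^{-k}ae^\chi}{b-\eta^{-k}a}.$$
This is a power series in $a,b$, divisible by $(a^h-b^h)^4$, and bilinear in $\mu,\nu$. Using $\sum_k\sigma^k=0$ on $\mathfrak h$, we find
$$\omega_{\sigma\mu,\nu}(a,b)=\omega_{\mu\nu}(\eta a,b),\qquad\omega_{\nu\mu}(b,a)=\omega_{\mu\nu}(a,b).$$
So the coefficient of $a^mb^n$ depends only on $\pi_m\mu$ and $\pi_n\nu$. Hence there is a symmetric form $B$ in the times with $B([\mu]_a,[\nu]_b)=\omega_{\mu\nu}(a,b)$. Let $\tau=e^{B(t,t)/2}$.

The series $\omega$ vanishes to fourth order at $a=b$. So both sides of (1.2) are zero, and $(F_0)$ reduces to its case $\tau=1$. After a common factor is removed, $(F_1)$ becomes
$$\sum_{\mu\in V_\lambda}\epsilon_\mu A_{\mu\gamma}(e^\chi a/b)=0 .$$
This holds, because $(F_1)$ for $\tau=1$ says that $\sum_\mu\epsilon_\mu A_{\mu\gamma}(u)=0$ identically in $u$.

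However, the lowest term of $\tau-1$ is a nonzero quadratic form of degree $5h$. By Lemma 2.1(c) it does not lie in $T$. By Lemma 2.2, $\tau$ is not a solution. ∎

## 6. Conclusions and discussions

We have obtained addition formulae $(F_k)$ for the Drinfeld–Sokolov hierarchies of types D and E by a single construction. The three-parameter formula $(F_2)$ implies all the others. It determines the hierarchy up to the Virasoro transformations of Theorem 2(a), and the identity (1.2) removes exactly this freedom.

The minimality in Theorem 3 concerns the family $(F_k)$ only. We do not know whether some other formula, free of derivatives, characterizes the E type hierarchies by itself. The proof does not cover type A, where the adjoint module can occur in $S^2\mathfrak g$ and the proof of Lemma 4.1(b) breaks down. The twisted affine algebras are a natural next case.

## References

[1] M. Sato, Y. Sato, Soliton equations as dynamical systems on infinite dimensional Grassmann manifold, North-Holland Math. Stud. 81 (1983), 259–271.

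[2] T. Miwa, On Hirota's difference equations, Proc. Japan Acad. Ser. A 58 (1982), 9–12.

[3] K. Takasaki, T. Takebe, Integrable hierarchies and dispersionless limit, Rev. Math. Phys. 7 (1995), 743–808.

[4] Y. Shigyo, On addition formulae of KP, mKP and BKP hierarchies, SIGMA 9 (2013), 035.

[5] X. Gao, C. Li, J. He, Addition formulae of discrete KP, q-KP and two-component BKP systems, arXiv:1602.07164.

[6] K. Takasaki, Dispersionless Hirota equations of two-component BKP hierarchy, arXiv:nlin/0604003.

[7] M. Chen, J. Cheng, J. Wang, Transformations of the 2-component BKP tau functions, arXiv:2511.15384.

[8] S.-Q. Liu, C.-Z. Wu, Y. Zhang, On the Drinfeld–Sokolov hierarchies of D type, arXiv:0912.5273.

[9] V. G. Kac, M. Wakimoto, Exceptional hierarchies of soliton equations, Proc. Sympos. Pure Math. 49 (1989), Part 1, 191–237.

[10] E. Frenkel, A. Givental, T. Milanov, Soliton equations, vertex operators, and simple singularities, arXiv:0909.4032.

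[11] C.-Z. Wu, Tau functions and Virasoro symmetries for Drinfeld–Sokolov hierarchies, arXiv:1203.5750.

[12] M. Bertola, B. Dubrovin, D. Yang, Simple Lie algebras, Drinfeld–Sokolov hierarchies, and multi-point correlation functions, arXiv:1610.07534.

[13] M. Noumi, Remarks on τ-functions for the difference Painlevé equations of type $E_8$, arXiv:1604.06869.

[14] V. V. Serganova, A. N. Skorobogatov, Adjoint representation of $E_8$ and del Pezzo surfaces of degree 1, arXiv:1005.1272.

[15] P. Goddard, A. Kent, D. Olive, Virasoro algebras and coset space models, Phys. Lett. B 152 (1985), 88–92.

[16] B. Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, Amer. J. Math. 81 (1959), 973–1032.

[17] V. G. Kac, Infinite dimensional Lie algebras, 3rd ed., Cambridge University Press, 1990.
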